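# An elementary proof of contact orderability up to conjugation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cieliebak, Eliashberg and Polterovich used filtered symplectic homology to prove that the complement of a subcritical isotropic great sphere in the standard contact sphere is orderable up to conjugation. We give a short, self-contained proof of their theorem, including its quantitative part. It uses Fourier series, ordinary differential equations, the Arzelà–Ascoli theorem and the non-contractibility of spheres. The resulting invariant has a one-line definition and is invariant under a larger group.

## 1. Introduction

Fix $1\le k<n$. Write points of $\mathbb C^n=\mathbb C^{n-k}\times\mathbb C^k$ as $z=(\zeta,x+iy)$ with $x,y\in\mathbb R^k$. Let $S$ be the unit sphere, with the contact form $\alpha=\lambda|_S$, where $\lambda=\frac12\operatorname{Im}\sum\bar z_j\,dz_j$. Put
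$$
\Pi=\{\zeta=0,\ x=0\},\qquad U=S\setminus\Pi,\qquad E=S\cap\{y=0\},\qquad u(z)=|\zeta|^2+|x|^2 .
$$
Thus $\Pi$ is the isotropic subspace $\Pi_k$ of [CEP], and $E=S\cap\Pi^\perp$. We have $u>0$ on $U$ and $u=1$ on $E$.

All contactomorphisms preserve the coorientation, so $g^*\alpha=c_g\alpha$ with $c_g>0$. They act on contact Hamiltonians by
$$
\operatorname{Ad}_gH=(c_gH)\circ g^{-1}.
$$
Let $G$ be the identity component of the group of compactly supported contactomorphisms of $U$. Let $\Gamma$ be the group of all contactomorphisms of $S$ that map $U$ onto itself. Extending by the identity, we regard $G$ as a subgroup of $\Gamma$.

Following [CEP], let $\mathcal E$ be the set of contact embeddings $\sigma:U\to U$ that are contactly isotopic to the identity and have relatively compact image in $U$. The maximal dominating cone is
$$
\mathfrak g^+=\{H\in C_c^\infty(U): H\ge0,\ \text{and } H>0 \text{ on }\sigma(U)\text{ for some }\sigma\in\mathcal E\}.
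$$
It is $\Gamma$-invariant, because conjugation by $\Gamma$ preserves $\mathcal E$.

**Theorem A.** *There is a surjective map $w:\mathfrak g^+\to(0,\infty)$ such that*

1. *$w(\operatorname{Ad}_gH)=w(H)$ for all $g\in\Gamma$, in particular for all $g\in G$;*
2. *$w(sH)=s^{-2}w(H)$ for all $s>0$;*
3. *$H\le H'$ implies $w(H)\ge w(H')$.*

*Consequently $\mathfrak g^+$ is orderable up to conjugation: for $H\in\mathfrak g^+$, no $g\in G$ satisfies $\operatorname{Ad}_g(2H)\le H$.*

We take
$$
w=\nu^{-2},\qquad\text{where}\qquad \nu(H)=\inf_{g\in\Gamma}\ \max_U\frac{\operatorname{Ad}_gH}{u}. \tag{1}
$$
Properties 1–3 are then formal. The real task is to show $\nu>0$, and this comes from the following inequality.

**Theorem B.** *For every $g\in\Gamma$ there is a point $p\in E$ with $c_g(p)\ge u(g(p))$.*

The identity map shows that the inequality is sharp.

### Previous results

Theorem A, with invariance under $G$, is the main theorem of Cieliebak, Eliashberg and Polterovich [CEP, Theorem 1.11]. They also show that it fails for $k\ge n$. Their proof is the only one I know. It extends Floer–Hofer filtered symplectic homology to a class of unbounded domains and extracts a capacity from it. Its central step computes the symplectic homology of hyperboloids. That step needs a special exhaustion by bounded domains, a deformation to a split Hamiltonian, compactness estimates for Floer cylinders, and the symplectic homology of the ball.

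The survey [U] records further work on orderability up to conjugation in De Groote's thesis, which I have not consulted. Related results include Bustillo's coisotropic camel theorem [B], proved with Viterbo's spectral invariants, and the computation of Rabinowitz Floer homology of hyperboloids by Fauck, Merry and Wiśniewska [FMW].

### What is new

The contribution is the proof. It uses no Floer theory, holomorphic curves, generating functions, capacities or infinite-dimensional critical point theory. It quotes no rigidity theorem and no result of [CEP].

The proof of Theorem B never uses an isotopy from $g$ to the identity, which is why $G$ can be enlarged to $\Gamma$. For $g\in G$, Theorem B can also be extracted from the auxiliary capacity of [CEP, Theorem 2.3]. We bypass that capacity and do not reconstruct it.

The argument runs as follows. A counterexample to Theorem B would transform an explicit quadratic Hamiltonian, which has no short closed orbit, into a homogeneous Hamiltonian that is negative on $S\cap\Pi$ and greater than $1$ on $E$. A finite-dimensional linking argument shows that every such Hamiltonian has a short closed orbit.

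The ingredients have classical sources. Finding closed orbits by Fourier truncation and linking goes back to Rabinowitz [R]; see also [BR], and [BPV] for noncompact energy levels. Deducing rigidity from closed orbits is the method of Ekeland–Hofer [EH] and Hofer–Zehnder [HZ]. Following the topology of a family of homogeneous functions is an idea from Givental's nonlinear Maslov index [G]. The use of hyperboloids as models comes from [CEP].

## 2. A linking lemma

Call a function $f$ on a real vector space *homogeneous* if $f(rv)=r^2f(v)$ for all $r\ge0$.

**Lemma 1.** *Let $V$ be a finite-dimensional Euclidean space with subspaces $0\ne W\subsetneq W^+$. Let $F,A:V\to\mathbb R$ be homogeneous $C^1$ functions with Lipschitz gradients. Put $f_s=sF-A$, and let $0<\varepsilon<1$. Suppose that*

- **(a)** *$f_\varepsilon\le0$ on $W^\perp$;*
- **(b)** *$f_s>0$ on $W\setminus0$ for all $s\in[\varepsilon,1]$;*
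- **(c)** *$f_1>0$ on $W^+\setminus0$.*

*Then $f_s$ has a nonzero critical point for some $s\in[\varepsilon,1]$.*

*Proof.* Suppose not. Then $F/\|\nabla f_s\|^2$ is continuous on $[\varepsilon,1]\times(V\setminus0)$ and invariant under dilations of $V$. It is therefore bounded above by a constant $L>0$. Consider the equation
$$
\frac{dv}{ds}=-L\,\nabla f_s(v).
$$
The right side is globally Lipschitz in $v$. So solutions exist on all of $[\varepsilon,1]$ and depend continuously on the initial time and point. Along a solution,
$$
\frac d{ds}f_s(v(s))=F-L\|\nabla f_s\|^2\le0 .
$$

Given $(s,v)$, follow the solution that passes through $v$ at time $s$ back to time $\varepsilon$. Let $h_s(v)\in W$ be the orthogonal projection of the point reached. If $f_s(v)>0$, then $f_\varepsilon$ is positive at that point, so by (a) the point is not in $W^\perp$. Thus
$$
f_s(v)>0\quad\Longrightarrow\quad h_s(v)\ne0 .
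$$

Let $\Sigma$ be the unit sphere of $W$. By (b), the maps $h_s|_\Sigma$ form a homotopy in $W\setminus0$ from the inclusion $h_\varepsilon|_\Sigma$ to $h_1|_\Sigma$. Choose $e\in W^+\setminus W$. For $v\in\Sigma$ and $\tau\in[0,1]$, the point $(1-\tau)v+\tau e$ lies in $W^+\setminus0$. By (c), the maps $v\mapsto h_1((1-\tau)v+\tau e)$ form a homotopy in $W\setminus 0$ from $h_1|_\Sigma$ to a constant. Projecting both homotopies radially onto $\Sigma$ contracts $\Sigma$ to a point, which is impossible. ∎

## 3. A short closed orbit

Let $K:\mathbb C^n\to\mathbb R$ be homogeneous and smooth away from $0$. Then $K$ is $C^1$ and $\nabla K(0)=0$. The Hessian of $K$ is bounded on $\mathbb C^n\setminus0$, so $\nabla K$ is globally Lipschitz. We normalize the Hamiltonian vector field as
$$
X_K=\tfrac i2\nabla K,\qquad\text{equivalently}\qquad d\lambda(X_K,\cdot)=-\tfrac12dK .
$$

**Proposition 2.** *Suppose that $K<0$ on $S\cap\Pi$ and $K>1$ on $E$. Then for some $s\in(0,1]$ the equation $\dot\gamma=sX_K(\gamma)$ has a $2\pi$-periodic solution in $\mathbb C^n\setminus0$.*

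*Proof.* The set $S\cap\{K\ge0\}$ is a compact subset of $U$, so $K/u$ is bounded on it. Hence there is $\varepsilon\in(0,1)$ with
$$
\varepsilon K\le u\quad\text{on }\mathbb C^n. \tag{2}
$$

**Step 1: approximate solutions.** For $N\ge1$, let $V$ be the space of loops
$$
\gamma(t)=\sum_{|j|\le N}\gamma_je^{ijt},\qquad \gamma_j\in\mathbb C^n .
$$
We use the real $L^2$ inner product with $\|\gamma\|^2=\frac1{2\pi}\int_0^{2\pi}|\gamma|^2dt$, and write $P_N$ for the orthogonal projection of $L^2$ onto $V$. Define
$$
F(\gamma)=\frac1{2\pi}\int_0^{2\pi}K(\gamma(t))\,dt,\qquad A(\gamma)=\sum_j j\,|\gamma_j|^2 .
$$
These functions are homogeneous. Their gradients $\nabla F(\gamma)=P_N\nabla K(\gamma)$ and $\nabla A(\gamma)=-2i\dot\gamma$ are Lipschitz.

Write $\gamma=(\zeta,x+iy)$. If $x\equiv0$ or $y\equiv0$, the Fourier coefficients of $x+iy$ at $j$ and $-j$ have the same norm. Their contributions to $A$ cancel, so
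$$
A(\gamma)=\sum_j j\,|\zeta_j|^2\qquad\text{if }x\equiv0\text{ or }y\equiv0 . \tag{3}
$$
Take the subspaces
$$
W=\{y\equiv0,\ \zeta_j=0\text{ for }j\ge1\},\qquad W^+=\{y\equiv0,\ \zeta_j=0\text{ for }j\ge2\}.
$$
We have $W\ne W^+$ because $k<n$. This is the only use of that hypothesis. The orthogonal complement of $W$ in $V$ is
$$
W^\perp=\{x\equiv0,\ \zeta_j=0\text{ for }j\le0\}.
$$

We check the hypotheses of Lemma 1.

- On $W^\perp$, (2) and (3) give $\varepsilon F(\gamma)\le\|\zeta\|^2\le A(\gamma)$. This is (a).
- Loops in $W^+$ lie in $\{y=0\}$, where $K(z)>|z|^2$ for $z\neq0$. With (3), this gives $F(\gamma)>\|\gamma\|^2\ge A(\gamma)$ on $W^+\setminus0$. This is (c).
- On $W\setminus0$ we have $F>0$ by the previous item and $A\le0$ by (3). This is (b).

The lemma gives $s_N\in[\varepsilon,1]$ and a nonzero critical point $\gamma^N$ of $s_NF-A$. By homogeneity we may rescale it, so that
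$$
\dot\gamma^N=s_NP_NX_K(\gamma^N),\qquad\|\gamma^N\|=1. \tag{4}
$$

**Step 2: the limit.** Choose $C$ with $|X_K(z)|\le C|z|$ for all $z$. Then (4) gives $\|\dot\gamma^N\|\le C$, so by Cauchy–Schwarz
$$
|\gamma^N(t)-\gamma^N(t')|\le C\sqrt{2\pi|t-t'|}\qquad\text{for }t,t'\in[0,2\pi].
$$
Since also $\|\gamma^N\|=1$, the loops are equicontinuous and uniformly bounded. By Arzelà–Ascoli, along a subsequence $\gamma^N\to\gamma$ uniformly and $s_N\to s\in[\varepsilon,1]$. In particular $\|\gamma\|=1$.

Pass to the limit in each Fourier coefficient of (4). For every $j\in\mathbb Z$, the $j$-th coefficient of the continuous function $sX_K(\gamma)$ equals $ij\gamma_j$. Hence $\gamma$ is $C^1$ and $\dot\gamma=sX_K(\gamma)$. Since $\gamma\not\equiv0$, uniqueness for Lipschitz differential equations shows that $\gamma$ never vanishes. ∎

## 4. Proofs of the theorems

*Proof of Theorem B.* Lift $g$ to a diffeomorphism of $\mathbb C^n\setminus0$ by
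$$
\Phi(rp)=r\,c_g(p)^{-1/2}g(p),\qquad r>0,\ p\in S .
$$
This map commutes with dilations and preserves $\Pi\setminus0$. It also preserves $\lambda=r^2\alpha$, so it is symplectic.

Suppose the theorem fails for $g$. Then $u(\Phi(p))=u(g(p))/c_g(p)>1$ for all $p\in E$. Since $E$ is compact, there is $\delta\in(0,1)$ such that the quadratic form
$$
Q(z)=u(z)-\delta|z|^2=(1-\delta)\bigl(|\zeta|^2+|x|^2\bigr)-\delta|y|^2
$$
satisfies $Q\circ\Phi>1$ on $E$. Also $Q\circ\Phi<0$ on $S\cap\Pi$. So Proposition 2 applies to $K=Q\circ\Phi$, extended by $K(0)=0$, and gives $s\in(0,1]$ and a loop $\gamma$.

Because $\Phi$ is symplectic, $\Phi\circ\gamma=(\zeta,x+iy)$ is a nowhere vanishing $2\pi$-periodic solution of $\dot z=sX_Q(z)$. Explicitly,
$$
\dot\zeta=is(1-\delta)\,\zeta,\qquad\dot x=s\delta\, y,\qquad\dot y=s(1-\delta)\,x .
$$
Since $0<s(1-\delta)<1$, periodicity forces $\zeta\equiv0$. Integrating
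$$
\frac d{dt}(x\cdot y)=s\delta|y|^2+s(1-\delta)|x|^2
$$
over a period gives $x\equiv y\equiv0$. This is a contradiction. ∎

*Proof of Theorem A.* Formula (1) defines $\nu(H)\in[0,\infty)$ for every nonnegative $H\in C_c^\infty(U)$. The action of $\Gamma$ is linear and preserves pointwise inequalities. Therefore
$$
\nu(\operatorname{Ad}_gH)=\nu(H),\qquad\nu(sH)=s\,\nu(H),\qquad H\le H'\ \Rightarrow\ \nu(H)\le\nu(H'). \tag{5}
$$
For $g\in\Gamma$, take $p\in E$ as in Theorem B. Then
$$
\frac{(\operatorname{Ad}_gH)(g(p))}{u(g(p))}=\frac{c_g(p)\,H(p)}{u(g(p))}\ge H(p).
$$
It follows that
$$
\nu(H)\ge\min_EH. \tag{6}
$$

Now let $H\in\mathfrak g^+$, so that $H>0$ on $\sigma(U)$ for some $\sigma\in\mathcal E$. Let $\sigma_t$ be an isotopy of contact embeddings from the identity to $\sigma$. Its contact Hamiltonian is defined on the open subset $\{(t,\sigma_t(p)):p\in U\}$ of $[0,1]\times U$. Multiply it by a cutoff function that has compact support in this subset and equals $1$ near the compact set $\{(t,\sigma_t(p)):p\in E\}$. The resulting time-one map $g_0\in G$ agrees with $\sigma$ on $E$. Hence
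$$
\operatorname{Ad}_{g_0^{-1}}H=(H\circ g_0)/c_{g_0}
$$
is positive on $E$. By (5) and (6), $\nu(H)>0$.

Thus $w=\nu^{-2}$ maps $\mathfrak g^+$ to $(0,\infty)$, and (5) gives properties 1–3. The cone $\mathfrak g^+$ is nonempty (see the appendix), so property 2 gives surjectivity. Finally, $\operatorname{Ad}_g(2H)\le H$ would imply $2\nu(H)\le\nu(H)$, contradicting $\nu(H)>0$. ∎

## Appendix: the cone is nonempty

The fact that $\mathcal E\neq\emptyset$, that is, that $U$ is convex at infinity, is part of the setting of [CEP]. We include a proof so that nothing above depends on that paper. It uses the standard device of comparing a flow with its cutoff.

The linear flow $(\zeta,x,y)\mapsto(\zeta,e^{-t}x,e^ty)$ preserves $\lambda$ and $\Pi$. Its action on rays is a contact flow $\phi_t$ on $S$ that preserves $U$. Let $\eta$ be the contact Hamiltonian of $\phi_t$.

The function $\rho=|y|^2/u$ on $U$ satisfies $\rho\circ\phi_{-t}\le e^{-2t}\rho$ for $t\ge0$. So the backward flow maps the compact set $B=\{\rho\le1\}$ into itself, and eventually carries every compact subset of $U$ into $B$.

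Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $B$. For $\tau\in[0,1]$, let $\phi^\tau_t$ be the contact flow of $(1-\tau+\tau\chi)\eta$ on $S$. Near $S\cap\Pi$ its generator is a constant multiple of that of $\phi_t$, so it preserves $U$. For $p\in U$ put
$$
\sigma_\tau(p)=\phi^\tau_T(\phi_{-T}(p)),\qquad\text{for any }T\ge0\text{ with }\phi_{-T}(p)\in B .
$$
This does not depend on $T$, because the two backward flows agree on $B$. A single $T$ works on any given compact set, so $\sigma_\tau$ is a smooth family of contact embeddings $U\to U$.

We have $\sigma_0=\mathrm{id}$. Also $\sigma_1(U)\subset\operatorname{supp}\chi$, since $\phi^1_t$ preserves $\operatorname{supp}\chi\supset B$. Hence $\sigma_1\in\mathcal E$, and every nonnegative $H\in C_c^\infty(U)$ that is positive on $\operatorname{supp}\chi$ belongs to $\mathfrak g^+$. ∎
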